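\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Sharp Bounds on the Variation of Fundamental Constants in the FLRW
Universe from the Hawking Radiation of the Cosmological Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We relate the variation of the fine structure constant $\alpha$ to the
temperature and the number of bits of the cosmological horizon. Following
Bekenstein, $\ln\alpha$ is described by a massless Klein-Gordon field. The
background is any flat FLRW universe that starts by inflating and obeys the null
energy condition, and no slow-roll expansion is made. We prove that the
fluctuations of $d\ln\alpha/dt$ along a comoving worldline are at least those of
a white noise of intensity $2\pi\zeta^2T^3$. Here $\zeta$ is the coupling,
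$T=1/(2\pi R)$, and $R$ is the radius of the event horizon or of any past light
cone of the observer. The constant is optimal, and the statement is false for
the usual apparent horizon temperatures. It follows that the squared
signal-to-noise ratio of a drift of $\alpha$ is at most one half of the entropy
that the drift carries across the cone. The information available to any quantum
measurement on the worldline is at most one quarter of that entropy. Both
constants are optimal. Finally, we bound this entropy by the growth of the
number of bits of the universe and express the results in terms of the redshift.
\end{abstract}

\section{Introduction}

The idea that the constants of nature evolve with the universe goes back to
Dirac \cite{Dirac}. For the fine structure constant $\alpha$, Bekenstein
\cite{Bek} gave it a covariant form in which $\ln\alpha$ is a massless scalar
field; see also \cite{SBM} and the review \cite{Uzan}. Black hole thermodynamics
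was later proposed as a way to restrict such variations \cite{DDL}, \cite{MacG}.

The horizon of de Sitter space has the temperature $H/2\pi$ \cite{GH}. When $H$
changes there are several candidates. The apparent horizon has been assigned
both $H/2\pi$ \cite{CCH} and $H(1-\epsilon/2)/2\pi$ \cite{Hayward}, where
$\epsilon=-\dot H/H^2$, and both remain in use \cite{GKLS}. An event horizon of
radius $R$ has been assigned $1/(2\pi R)$ by analogy \cite{WGA}. Hu \cite{Hu}
obtained a fourth expression from the Klein-Gordon equation near the horizon.

Meza and Padilla \cite{MP} combined Hu's temperature with the large numbers
hypothesis and proposed relations between $H$, $\alpha$ and the number of bits
$N$ of the horizon. Their relations use a truncated expansion and take the rate
$\dot\alpha/\alpha$ as an input. This leaves open what the horizon implies for
$\alpha$ once $\alpha$ obeys a field equation.

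Part of the answer is known. In de Sitter space the variance of a massless field
grows as $H^3t/4\pi^2$ \cite{VF}, \cite{Linde}, \cite{Star}, which can be read
as Brownian motion at the horizon temperature \cite{Rig}. For other expansion
histories the noise is computed in solvable examples, in slow roll or
numerically, and it depends on a coarse-graining prescription \cite{AET},
\cite{Jackson}. In slow roll, the heat carried by a rolling field accounts for
the growth of the horizon entropy \cite{FK}, and the growth per e-fold is
proportional to the squared ratio of drift to noise \cite{AH}. This resembles
the thermodynamic uncertainty relation for Markov processes \cite{BS},
\cite{GHPE}. On stationary horizons, relative entropy has been related to area
\cite{HI}, and Basso \cite{Basso} recently derived an uncertainty relation for
the boost energy crossing a local Rindler horizon. To our knowledge, no bound of
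these kinds was available for the drift of a field in a general expansion
history.

In this work we prove such bounds, with optimal constants. Let
$Y(g)=\int g(t)\,d\ln\alpha$ be a weighted change of $\ln\alpha$ on a comoving
worldline, and let $\zeta$ be Bekenstein's coupling. We show that
\[
\Var Y(g)\ge 2\pi\zeta^2\int g^2T^3\,dt,\qquad
\frac{\langle Y(g)\rangle^2}{\Var Y(g)}\le\frac{\Sigma}{2},\qquad
D\le\frac{\Sigma}{4}.
\]
Here $T=1/(2\pi R)$, $\Sigma=\int\delta Q/T$ is the entropy carried away by the
drift, and $D$ is the quantum relative entropy between a drifting and a
non-drifting $\alpha$. The proof uses the duality between a field and its
momentum \cite{BGV}, a radial multiplier in the manner of Morawetz \cite{Mor}, a
Hardy inequality on the half-line of the type in \cite{BD}, and Longo's entropy
formula \cite{Longo}. The new step is that the null energy condition gives every
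curvature term in the multiplier identity the favorable sign.

In section 2 we derive the lower bound on the noise, prove that it is optimal,
and test the other temperatures against it. In section 3 we obtain the bounds on
the drift of $\alpha$ and relate them to the number of bits. Section 4 puts the
results in terms of observed quantities. Section 5 discusses the hypotheses, and
section 6 contains the conclusions.

\section{The Hawking Noise of the Cosmological Horizon in an FLRW Universe}

We set $\hbar$, $k_B$ and the speed of light equal to one. The metric is
$ds^2=-dt^2+a^2(t)\,d\mathbf{x}^2$, with $a$ smooth on $(t_-,\infty)$ and
$a\to0$ as $t\to t_-$. We make two assumptions.
\begin{itemize}
\item[(A)] The universe expands and obeys the null energy condition: $H>0$ and
$\dot H\le0$.
\item[(B)] It starts by inflating: near $t_-$, either $H$ is bounded or
$\epsilon\le\epsilon_0$ for some $\epsilon_0<1/2$.
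\end{itemize}
Inflation followed by radiation, matter and a cosmological constant is included,
however abrupt the smooth transitions are.

Fix a time $t_*$. The value $t_*=\infty$ is allowed if $\int^\infty dt/a$
converges. For $t<t_*$ define
\begin{equation}\label{R}
x=\int_t^{t_*}\frac{dt'}{a(t')},\qquad R=ax,\qquad T=\frac1{2\pi R},
\qquad\text{so that}\qquad \dot R=HR-1 .
\end{equation}
Thus $R$ is the radius of the past light cone of the comoving observer at time
$t_*$. For $t_*=\infty$ this cone is the event horizon. As a function of $x$,
the quantity $y=1/a$ satisfies
\begin{equation}\label{V}
y_x=H,\qquad y_{xx}=Vy,\qquad V=-a^2\dot H\ge0 .
\end{equation}
By (B), $aH\to0$ as $t\to t_-$. Since $dx=-d\ln a/(aH)$, the variable $x$ covers
$(0,\infty)$.

Assumption (B) also controls $V$ at large $x$. If $H$ is bounded, then
$\int^\infty Vy\,dx<\infty$ by \eqref{V}. As $y$ is convex and increasing, it
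grows at least linearly, and so $\int^\infty xV\,dx<\infty$. If
$\epsilon\le\epsilon_0$, then $w=1/(aH)$ has $w_x=1-\epsilon$ and
$V=\epsilon/w^2$, which gives $\limsup x^2V\le\epsilon_0/(1-\epsilon_0)^2<2$. In
both cases there is $c\in[0,2)$ such that, for every $x_1>0$ and all $k>0$,
\begin{equation}\label{Theta}
\Theta(k)=\int_{x_1}^\infty\min(x,1/k)\,V\,dx
\qquad\text{satisfies}\qquad e^{\Theta(k)}\le C(1+k^{-c}),
\end{equation}
where $C$ depends on $x_1$.

Let $L=-\partial_x^2+V$, and let $f_k$ be the solution of $Lf_k=k^2f_k$ that
approaches $e^{ikx}$ as $x\to\infty$. It solves
\begin{equation}\label{Volterra}
f_k(x)=e^{ikx}+\int_x^\infty\frac{\sin k(x'-x)}{k}\,V(x')f_k(x')\,dx' .
\end{equation}
The kernel is bounded by $\min(x',1/k)V(x')$. Iteration therefore gives
$|f_k|\le e^{\Theta}$ and $|f_k-e^{ikx}|\le e^\Theta-1$ for $x\ge x_1$.

We now quantize a massless, minimally coupled Klein-Gordon field $\hat\phi$. Its
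mode equation is $(a^2\partial_x\phi_k)_x+k^2a^2\phi_k=0$. By \eqref{V}, a
solution is
\begin{equation}\label{modes}
\phi_k=\frac{y\,\partial_xf_k-Hf_k}{ik\sqrt{2k}},
\qquad\text{with}\qquad \dot\phi_k=-i\sqrt{k/2}\;y^2f_k .
\end{equation}
In the far past $\phi_k\sim e^{ikx}/(a\sqrt{2k})$. These are the normalized
modes of the Bunch-Davies vacuum $\omega_0$, which does not depend on $t_*$.

For a real $g\in C_c^\infty(t_-,t_*)$ we consider the worldline observable
$X(g)=\int g(t)\,\partial_t\hat\phi(t,\mathbf 0)\,dt$. It compares time averages
of the field and needs no infrared cutoff. Writing $h=g/a$ as a function of $x$,
we get from \eqref{modes}
\begin{equation}\label{twopoint}
\langle X(g)X(\tilde g)\rangle
=\frac1{4\pi^2}\int_0^\infty k^3F_g(k)\overline{F_{\tilde g}(k)}\,dk,
\qquad F_g(k)=\int_0^\infty hf_k\,dx .
\end{equation}
We will compare this with
\begin{equation}\label{weight}
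\int\frac{g^2}{R^3}\,dt=\int_0^\infty\frac{h^2}{x^3}\,dx .
\end{equation}

It is enough to treat potentials that vanish for large $x$. Indeed, let
$V_n=\chi(x/n)V$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $[0,1]$
and $\chi=0$ beyond $2$. Take $x_1$ below the support of $h$. By
\eqref{Volterra}, the solutions for $V_n$ and $V$ differ by at most
$e^{2\Theta}k^{-1}\int_n^\infty V\,dx$, which tends to zero. Also
$F_g=k^{-4}\int f_k\,L^2h\,dx$. Together with \eqref{Theta} this gives,
uniformly in large $n$,
\begin{equation}\label{dom}
|F_g(k)|\le C'\min(k^{-c},k^{-4}).
\end{equation}
Since $c<2$, dominated convergence shows that \eqref{twopoint} for $V_n$
converges to \eqref{twopoint} for $V$.

Suppose then that $V\ge0$ vanishes for $x\ge x_0$ and that $h$ is supported in
$(x_1,x_0)$. Let $\psi(x,r)$ be the smooth solution of the radial wave problem
\begin{equation}\label{wave}
\psi_{xx}-\psi_{rr}=V(x)\psi\quad(r>0),\qquad \psi(x,0)=h(x),\qquad
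\psi=0\quad(x\le x_1).
\end{equation}
By finite propagation speed, $\psi$ is supported in $x-r\ge x_1$. For $x\ge x_0$
its odd extension in $r$ is a free wave, so
\[
\psi=J(x-r)-J(x+r),\qquad J'(x_0-r)=\tfrac12(\psi_x-\psi_r)(x_0,r).
\]
The derivative $J'$ is supported in $[x_1,2x_0-x_1]$. Its integral vanishes,
because $\psi_x$ is odd and $\psi$ has compact support in $r$. Hence $J$ can be
taken to be supported in the same interval. It depends linearly on $h$, and on
the slice $x=2x_0$, $r\ge0$, we have $\psi=J(x-r)$.

The function $J$ determines $F_g$. The sine transform
$\Psi(x)=\int_0^\infty\psi\sin kr\,dr$ obeys $\Psi''+(k^2-V)\Psi=kh$, so
$(\Psi'f_k-\Psi f_k')'=khf_k$. We integrate this up to $x=2x_0$, where
$f_k=e^{ikx}$ and $\Psi(x)=\int J(s)\sin k(x-s)\,ds$. The result is
\begin{equation}\label{FJ}
F_g(k)=\widehat J(k),\qquad\text{where}\quad
\widehat J(k)=\int J(s)e^{iks}\,ds .
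\end{equation}

Next we bound $J$ from below. Since $V$ does not depend on $r$, the density
$E=\frac12(\psi_x^2+\psi_r^2+V\psi^2)$ satisfies
$\partial_rE=\partial_x(\psi_x\psi_r)$. Introduce
\[
u=x-r,\qquad v=x+r,\qquad \beta=\frac1u-\frac1v .
\]
The weight $\beta$ is smooth on the support of $\psi$ and vanishes on the
worldline $r=0$. Its derivatives are $\beta_r=u^{-2}+v^{-2}$ and
$\beta_x=v^{-2}-u^{-2}$. With $\psi_u=\frac12(\psi_x-\psi_r)$ and
$\psi_v=\frac12(\psi_x+\psi_r)$ we obtain
\begin{equation}\label{identity}
\partial_r(\beta E)-\partial_x(\beta\psi_x\psi_r)
=\frac{2\psi_u^2}{v^2}+\frac{2\psi_v^2}{u^2}
+\frac12\Big(\frac1{u^2}+\frac1{v^2}\Big)V\psi^2 .
\end{equation}
No derivative of $V$ appears, and by (A) all three terms on the right are
nonnegative.

Integrate \eqref{identity} over $r>0$, $x<2x_0$. The only boundary term comes
from $x=2x_0$, where $\psi_x\psi_r=-J'(u)^2$ and $\beta\le1/u$. On the right we
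keep the first term, restrict it to $0<u<v<2x_0$, and use $du\,dv=2\,dx\,dr$.
Along a ray of constant $v$, the function $\psi$ goes from $0$ at $u=0$ to
$h(v)$ at $u=v$. The Cauchy-Schwarz inequality gives
$\int_0^v\psi_u^2\,du\ge h(v)^2/v$. Therefore
\begin{equation}\label{key}
\int_0^\infty\frac{J'(s)^2}{s}\,ds\ \ge\
\int_0^{2x_0}\frac{dv}{v^2}\int_0^v\psi_u^2\,du\ \ge\
\int_0^\infty\frac{h(v)^2}{v^3}\,dv .
\end{equation}

Finally, for a real $b\in C_c^\infty(0,\infty)$, Plancherel's theorem gives
\begin{equation}\label{hardy}
\int_0^\infty k\,|\widehat b(k)|^2dk
=\frac12\iint_{\mathbb R^2}\frac{(b(s)-b(s'))^2}{(s-s')^2}\,ds\,ds'
\ \ge\ \int_0^\infty\frac{b(s)^2}{s}\,ds .
\end{equation}
For the inequality we kept only the pairs $s,s'$ of opposite signs. Take $b=J'$,
so that $|\widehat b|=k|F_g|$ by \eqref{FJ}. Combining \eqref{twopoint},
\eqref{hardy}, \eqref{key} and \eqref{weight}, and letting $n\to\infty$, we have
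proved the following.

\begin{theorem}\label{T1}
Assume {\rm(A)} and {\rm(B)}. For every admissible $t_*$ and every real
$g\in C_c^\infty(t_-,t_*)$,
\begin{equation}\label{floor}
\Var X(g)\ \ge\ \frac1{4\pi^2}\int\frac{g^2}{R^3}\,dt=2\pi\int g^2\,T^3\,dt .
\end{equation}
\end{theorem}

To see how much room there is in \eqref{floor}, we evaluate its left side when
$\epsilon$ is constant. Let $a\propto x^{-1-\delta}$ with $|\delta|<1/2$. Then
$R=ax$ is the radius of the event horizon, and
\[
\epsilon=\frac{\delta}{1+\delta},\qquad HR=1+\delta,\qquad
V=\frac{\delta(1+\delta)}{x^2}.
\]
Up to a constant phase, $f_k(x)=f(kx)$ with
$f(\xi)=\sqrt{\pi\xi/2}\,H^{(1)}_\nu(\xi)$ and $\nu=\delta+1/2$. Put
$\tau=-\ln x$ and $\gamma(\tau)=g/R$, so that \eqref{weight} equals
$\int\gamma^2d\tau$. Then $k^2F_g(k)$ is the convolution, in the variable
$\ln k$, of $\gamma$ with $\xi^2f(\xi)$. We need the Mellin transform
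\[
\int_0^\infty\xi^{\sigma-1}H^{(1)}_\nu(\xi)\,d\xi
=\frac{2^{\sigma-1}}{\pi}\,e^{i\pi(\sigma-\nu-1)/2}\,
\Gamma\Big(\frac{\sigma+\nu}2\Big)\Gamma\Big(\frac{\sigma-\nu}2\Big)
\]
at $\sigma=5/2+i\omega$. Here the contour is rotated into the upper half-plane,
and the formula follows from \cite[10.43.19]{DLMF}. We apply Plancherel's
theorem with $k$ replaced by $ke^{i\theta}$, for which the kernel is integrable.
We then let $\theta\downarrow0$, using a bound of the form \eqref{dom} on one
side and the rapid decay of $\widehat\gamma$ on the other. Since
$|\widehat\gamma|$ is even, this gives
\begin{equation}\label{M}
\begin{gathered}
\Var X(g)=\frac1{4\pi^2}\int|\widehat\gamma(\omega)|^2M_\delta(\omega)\,
\frac{d\omega}{2\pi},\\
M_\delta(\omega)=\frac4\pi\cosh(\pi\omega)
\Big|\Gamma\Big(\frac{3+\delta+i\omega}2\Big)
\Gamma\Big(\frac{2-\delta+i\omega}2\Big)\Big|^2 .
\end{gathered}
\end{equation}
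If $\gamma(\tau)$ is replaced by $\gamma(\tau/\tau_0)$ and $\tau_0\to\infty$,
the ratio of the two sides of \eqref{floor} tends to
\begin{equation}\label{M0}
M_\delta(0)=1+(2-2\ln2)\,\delta+O(\delta^2).
\end{equation}

Three conclusions follow. First, $\delta=0$ is de Sitter space, where
$M_0(\omega)=(1+\omega^2)\pi\omega\coth\pi\omega$. This is the known thermal
spectrum at the temperature $H/2\pi$ \cite{GP}. As $M_0(0)=1$, the constant in
\eqref{floor} is optimal there. Second, $M_\delta(0)<1$ for small $\delta<0$, so
the null energy condition cannot be dropped.

Third, take a small $\delta>0$, so that (A) and (B) hold. A temperature $T'$
proportional to $1/R$ can replace $T$ in \eqref{floor} only if
$(2\pi RT')^3\le M_\delta(0)$. This requires
$2\pi RT'\le1+0.205\,\delta+O(\delta^2)$. On the event horizon $\dot R=HR-1$,
and Hu's formula, equation (31) of \cite{MP}, reduces to
$T'=H/(2\pi|3-2HR|)$. The values of $2\pi RT'$ for the temperatures of
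\cite{CCH}, \cite{Hayward} and \cite{Hu} are, respectively,
\[
1+\delta,\qquad 1+\frac\delta2,\qquad \frac{1+\delta}{1-2\delta}.
\]
All three are too large. Of the four candidates, only $1/(2\pi R)$ satisfies
\eqref{floor}.

The constant is also optimal in each universe separately, provided that $V$ is
smooth up to $x=0$. This holds whenever $t_*$ is finite. It also holds for
$t_*=\infty$ in $\Lambda$CDM, where at late times
$H^2=H_\Lambda^2+c_3y^3+c_4y^4$ and $V=\frac32c_3y+2c_4y^2$. To prove
optimality, replace $h(x)$ by $\lambda h(x/\lambda)$ with $0<\lambda\le1$. This
leaves \eqref{weight} unchanged, and in \eqref{twopoint} it amounts to replacing
$V(x)$ by $\lambda^2V(\lambda x)$. The new $\Theta(k)$ is at most
$\int_0^\infty\min(x,\lambda/k)V\,dx$, which tends to zero with $\lambda$, and
\eqref{dom} holds uniformly. The variance therefore tends to its value for
$V=0$, where the constant is optimal by \eqref{M0}.

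\section{Variation of the Fine Structure Constant and the Number of Bits}

In Bekenstein's theory \cite{Bek}, \cite{SBM}, a canonically normalized massless
field $\phi$ multiplies the Maxwell Lagrangian by $e^{-\zeta\phi}$, with
$\zeta\neq0$. Thus $\alpha=\alpha_0e^{\zeta\phi}$. We treat the metric as
classical and take the matter source of $\phi$ to be a prescribed function of
$t$, as at first order in $\zeta$. Everything below is exact within this model.
The field is
\[
\phi=\bar\phi(t)+\hat\phi,
\]
where $\bar\phi$ is the classical drift and $\hat\phi$ is the field of section
2. The source is arbitrary, so $\bar\phi$ can be any smooth function.

An observer who records $\alpha$ measures the quantities
\[
Y(g)=\int g\,\frac{d\ln\alpha}{dt}\,dt=\zeta\big(m(g)+X(g)\big),\qquad
m(g)=\int g\,\dot{\bar\phi}\,dt .
\]
Theorem \ref{T1} gives at once
\begin{equation}\label{alphafloor}
\Var Y(g)\ge2\pi\zeta^2\int g^2T^3\,dt .
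\end{equation}
So $\alpha$ fluctuates even when it has no drift.

Fix an observation window $I=(t_1,t_2)$ with $t_-<t_1<t_2\le t_*$, and let $g$
be supported in $I$. The light cone \eqref{R} is generated by
$\partial_t-a^{-1}\partial_r$. Contracting the stress tensor of the drift twice
with this vector gives $\dot{\bar\phi}^2$, so the heat that crosses the cone is
$\delta Q=4\pi R^2\dot{\bar\phi}^2dt$. We define
\begin{equation}\label{Sigma}
\Sigma=\int_I\frac{\delta Q}{T}=8\pi^2\int_IR^3\,\dot{\bar\phi}^2\,dt
\end{equation}
and suppose it finite. The Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
m(g)^2\le\frac{\Sigma}{8\pi^2}\int\frac{g^2}{R^3}\,dt ,
\end{equation}
and by \eqref{floor} the right side is at most $\frac12\Sigma\,\Var X(g)$.

The observer may also make nonlinear or joint quantum measurements. To include
them, let $\mathcal A_I$ be the Weyl algebra generated by the operators
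$e^{iY(g)/\zeta}$ with $g$ supported in $I$. Let $\omega$ and $\omega_0$ be its
states with and without the drift, and let $D(\omega\|\omega_0)$ be their Araki
relative entropy. We use two published facts.
\begin{itemize}
\item[(i)] Relative entropy does not increase under restriction to a subalgebra
or under a measurement. It is lower semicontinuous under pointwise convergence
of both states \cite[Chapter 5]{OP}.
\item[(ii)] Let $j$ be the $U(1)$ current on the line, with vacuum two-point
function $\langle j(b)j(\tilde b)\rangle=\frac1{2\pi}\int_0^\infty
k\,\widehat b\,\overline{\widehat{\tilde b}}\,dk$. Shift $j(b)$ by
$\int\ell b\,ds$, where $\ell$ is a real test function. On the half-line $s>0$,
the relative entropy between the shifted state and the vacuum is
$\pi\int_0^\infty s\,\ell^2ds$ \cite{Longo}. The value does not depend on the
order of the two states or on the orientation of the line.
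\end{itemize}
By (i) and approximation with test functions, the value in (ii) remains an upper
bound for every $\ell\in L^2((0,\infty),s\,ds)$.

Suppose first that $V$ vanishes for large $x$. By \eqref{twopoint} and
\eqref{FJ}, the operators $X(g)$ have the same two-point function as
$j(J')/\sqrt{2\pi}$. Since $J'$ is supported in $s>0$, this embeds
$\mathcal A_I$ in the half-line algebra of the current, and $\omega_0$ is the
restriction of the vacuum. By \eqref{CS}, \eqref{weight} and \eqref{key},
\[
2\pi\,m(g)^2\le\frac{\Sigma}{4\pi}\int_0^\infty\frac{J'(s)^2}{s}\,ds .
\]
Hence $J'\mapsto\sqrt{2\pi}\,m(g)$ is a well-defined bounded functional on a
subspace of $L^2(ds/s)$. By the Riesz theorem there is a function $\ell$ with
\[
m(g)=\frac1{\sqrt{2\pi}}\int\ell J'\,ds\quad\text{for all }g,\qquad
\int_0^\infty s\,\ell^2ds\le\frac\Sigma{4\pi}.
\]
Thus $\omega$ is the restriction of the state shifted by $\ell$. Facts (i) and
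(ii) give $D(\omega\|\omega_0)\le\Sigma/4$.

For a general $V$ we use the potentials $V_n$, keeping $m$ and the map
$g\mapsto h$ fixed. The commutators in \eqref{twopoint} involve only
$\operatorname{Im}f_k(x)\overline{f_k(x')}$. As a function of $x$, this is the
solution that vanishes at $x'$ with slope $k$, so it depends only on the
potential between $x$ and $x'$. For large $n$ the algebra $\mathcal A_I$ is
therefore unchanged. Both Gaussian states converge pointwise by section 2, and
(i) carries the bound to the limit. We have proved the following.

\begin{theorem}\label{T2}
Assume {\rm(A)} and {\rm(B)}. For every drift, every window $I$ and every real
nonzero $g\in C_c^\infty(I)$,
\begin{equation}\label{TUR}
\frac{\langle Y(g)\rangle^2}{\Var Y(g)}\le\frac\Sigma2,\qquad\qquad
D(\omega\|\omega_0)\le\frac\Sigma4 .
\end{equation}
\end{theorem}

The coupling $\zeta$ has dropped out. On a fixed background, both constants are
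optimal whenever the constant in \eqref{floor} is. To see this, choose $g$ for
which the ratio of the two sides of \eqref{floor} is close to one, and take
$\dot{\bar\phi}$ proportional to $g/R^3$. Then \eqref{CS} is an equality, and
the first ratio in \eqref{TUR} is as close to $\Sigma/2$ as we wish. A
measurement of $Y(g)$ alone has Gaussian outcomes, with relative entropy
$\langle Y\rangle^2/(2\Var Y)$. By (i), $D$ is then as close to $\Sigma/4$ as we
wish.

We now bring in the holographic principle. The Hubble sphere has entropy
$S=\pi/(GH^2)$, which corresponds to $N=S/\ln2$ bits. Suppose that the
background obeys $\dot H=-4\pi G(\rho+p)$ and that the matter other than the
drift obeys the null energy condition. Then $\dot{\bar\phi}^2\le\rho+p$, and
\eqref{Sigma} gives
\begin{equation}\label{SigmaH}
\Sigma\le\frac{2\pi}{G}\int_IR^3(-\dot H)\,dt=\int_I(HR)^3\,\dot S\,dt .
\end{equation}

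Take $t_*=t_2$ finite, and denote values at $t_1$ and $t_2$ by subscripts.
Suppose also that $p\le\rho/3$ on $I$, which means $\epsilon\le2$. The function
$Z=2(HH_2)^{-1/2}-H^{-1}$ satisfies
\[
\dot Z=\epsilon\big(\sqrt{H/H_2}-1\big)\le2\big(\sqrt{H/H_2}-1\big)=HZ-1 .
\]
By \eqref{R}, $(Z-R)/a$ is nonincreasing. It is positive at $t_2$, so $R\le Z$
on $I$, that is, $HR\le2(S_2/S)^{1/4}-1$. Integrating \eqref{SigmaH} we find
\begin{equation}\label{SigmaS}
\Sigma\le\big(2S_2^{1/4}-S_1^{1/4}\big)^4-S_2\le15\,(S_2-S_1).
\end{equation}
The last step uses $(2-q)^4-1\le15(1-q)\le15(1-q^4)$ for $0\le q\le1$, where the
first inequality follows from convexity.

Finally, suppose that the history of $\alpha$ is drawn, with probabilities
$p_i$, from a finite list of drifts on this background. A measurement has
outcome distribution $P_i$ for the $i$-th drift and $P_0$ for no drift. The
mutual information between the history and the outcome is
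\[
\sum_ip_i\,D(P_i\|P_0)-D\Big(\sum_ip_iP_i\,\Big\|\,P_0\Big).
\]
The second term is nonnegative, and the first is bounded by (i), \eqref{TUR} and
\eqref{SigmaS}. Dividing by $\ln2$ gives our last result.

\begin{theorem}\label{T3}
Assume {\rm(A)}, {\rm(B)} and the Friedmann equations. Suppose that
$p\le\rho/3$ on a finite window $(t_1,t_2)$ and that each candidate drift
satisfies $\dot{\bar\phi}^2\le\rho+p$ there. Any measurement of $\alpha$ on the
worldline during this window yields at most
\begin{equation}\label{bits}
\frac14\Big[\big(2N_2^{1/4}-N_1^{1/4}\big)^4-N_2\Big]
\ \le\ \frac{15}4\,(N_2-N_1)
\end{equation}
bits of information about the drift.
\end{theorem}

When the relative change of $N$ is small, the left side of \eqref{bits} is
$(N_2-N_1)/4$ to leading order. In that regime the horizon must gain four bits
for each bit that the observer learns about the variation of $\alpha$.

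\section{Comparison with Observations}

Let $t_*$ be the present time. Then $R$ is the angular diameter distance
$d_L/(1+z)^2$, where the luminosity distance $d_L$ is fixed by the distance
modulus $\mu(z)=5\log_{10}(d_L/10\,\mathrm{pc})$. For a record that goes back to
the redshift $z_1$, equations \eqref{alphafloor} and \eqref{SigmaH} become
\begin{equation}\label{z}
\Var Y(g)\ge\frac{\zeta^2}{4\pi^2}\int_0^{z_1}
\frac{g^2\,(1+z)^5}{H\,d_L^3}\,dz,\qquad
\Sigma\le\frac{2\pi}{G}\int_0^{z_1}\frac{d_L^3}{(1+z)^6}\,\frac{dH}{dz}\,dz .
\end{equation}
Since $1/H$ is the derivative of $d_L/(1+z)$, both integrals are determined by
the Hubble diagram. For small $z_1$ the second bound is
$\frac12(1+q_0)S_0z_1^4+O(z_1^5)$, where $q_0$ is the deceleration parameter and
$S_0=\pi/(GH_0^2)$.

For an order of magnitude, let $t_*=\infty$ and suppose that $H$ decreases to
$H_\Lambda>0$. Then $R\le1/H_\Lambda$ at all times. Write
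$\zeta=\sqrt{4\pi G}\,d_e$, with $d_e$ the dimensionless coupling of \cite{DD}.
Let $g=1$ on an interval of length $\Delta t$, so that $Y(g)$ is the difference
between averages of $\ln\alpha$ taken after and before that interval. Equation
\eqref{alphafloor} gives
\begin{equation}\label{walk}
\Var\big(\Delta\ln\alpha\big)\ \ge\ \frac{d_e^2\,H_\Lambda\,\Delta t}{N_\Lambda\ln2},
\qquad N_\Lambda=\frac{\pi}{GH_\Lambda^2\ln2}.
\end{equation}
The values $H_0=67.4$ km/s/Mpc and $\Omega_\Lambda=0.685$ \cite{Planck} give
$H_\Lambda\approx1.8\times10^{-18}\,\mathrm s^{-1}$ and
$N_\Lambda\approx4.8\times10^{122}$. Over a time $1/H_\Lambda$, the standard
deviation of $\Delta\ln\alpha$ is therefore at least about
$5\times10^{-62}\,|d_e|$.

This is far below present sensitivity. Optical clocks give
$\dot\alpha/\alpha=1.8(2.5)\times10^{-19}\,\mathrm{yr}^{-1}$ \cite{Filz}. The
rate $-1.7\times10^{-18}\,\mathrm s^{-1}$ adopted in \cite{MP} equals
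$-5.4\times10^{-11}\,\mathrm{yr}^{-1}$, which exceeds this limit by eight orders
of magnitude. In the model of section 3 the horizon radiation produces no such
drift, because $\hat\phi$ has zero mean.

\section{Discussion}

The formula $T=1/(2\pi R)$ is not new. Theorem \ref{T1} gives it a meaning that
requires neither equilibrium nor slow evolution: it sets a lower bound on the
noise of a quantum field. We do not claim that the spectrum is Planckian outside
de Sitter space. The actual noise can also be much larger than the bound, for
example when modes amplified during inflation reenter the horizon.

The hypotheses have definite roles. The null energy condition is needed by
\eqref{M0}. The absence of a mass is also needed. A massive field in de Sitter
space is stationary, with finite spectral density at zero frequency. For a
weight $g(t/t_0)$ the left side of \eqref{floor} then tends to zero as
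$t_0\to\infty$, while the right side grows. The choice of state is more
flexible. Adding particles with random phases multiplies the integrand of the
variance by $1+2n_k\ge1$, so \eqref{floor} and the first bound in \eqref{TUR}
persist.

We have not treated spatial curvature, fluctuations of the metric, or the
nonlinear terms of Bekenstein's theory. The results concern records kept along
one worldline, such as clock comparisons, and not averages over the sky. We also
do not claim that the factor $15/4$ in \eqref{bits} is optimal. Nothing in the
proofs is special to electromagnetism, so any constant whose logarithm is linear
in a massless field obeys the same bounds.

\section{Conclusions}

In a flat FLRW universe that starts by inflating and obeys the null energy
condition, the horizon constrains Bekenstein's $\alpha$ in two ways. Its
temperature $1/(2\pi R)$ forces $\ln\alpha$ to fluctuate at least as much as
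\eqref{alphafloor} prescribes. The entropy that crosses it limits, through
\eqref{TUR}, how well any drift can be detected. These bounds hold for all such
expansion histories and have optimal constants. Together with \eqref{bits}, they
give a proved form of the link between $\alpha$, the Hawking temperature and the
number of bits that was proposed in \cite{MP}.

It would be interesting to extend the identity \eqref{identity} to closed
universes, where the light cone refocuses, and to include the mixing of $\phi$
with perturbations of the metric.

\end{document}
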